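\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\smallskip\noindent{\sl STEP #1.}}
\numberwithin{equation}{section}
\begin{document}

\title{On absolutely continuous compensators in default risk models with singular observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

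\begin{abstract}
A firm defaults when an unobserved process $X$ reaches $0$, and the market observes $b(X)$ in white noise. \c{C}etin proved that the default indicator has an absolutely continuous compensator if $b$ is Lipschitz. We let $b$ blow up at the barrier and show that exactly one of three things happens: the default time has an intensity, it is totally inaccessible with a singular compensator, or it is predictable. We give a necessary and sufficient condition for each case. If $b^2$ is a Hardy weight, an intensity exists if and only if an explicit kernel is square integrable, and an example shows that this hypothesis on $b$ cannot be dropped. For $b(x)=c/x$, default is predictable if and only if $|c|\ge c_*$, where $c_*\in[\sqrt2,\sqrt\pi]$ is determined by a stationary filtering problem.\\
{\bf Key words:} Az\'ema supermartingale, default intensity, singular compensators, nonlinear filtering, Bessel process, Hardy inequality.
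\end{abstract}

\section{Introduction}

How a defaultable bond is priced depends on what the market knows about the default time $\tau$. Reduced form formulas, such as that of Duffie et al.~\cite{dss}, discount the promised payment at the {\em default intensity} $\lambda$. This is the process for which
\[
\chf_{[\tau>t]}+\int_0^{t\wedge\tau}\lambda_s\,ds
\]
is a martingale in the market's filtration. Structural models take $\tau$ to be the first time a continuous process $X$, the distance to default, reaches $0$. Such a time is predictable for anyone who sees $X$, so it has no intensity. Duffie \& Lando \cite{dl} reconciled the two approaches by giving the market only noisy reports on $X$.

\c{C}etin \cite[Theorem 2.2]{cetin} treated a continuous observation
\[
dY_t=b(X_t)\,dt+dB_t,
\]
where $X$ is a diffusion with a regular drift and $B$ is an independent Brownian motion. He proved that the compensator is absolutely continuous when $b$ is locally Lipschitz with linear growth; his $b$ may also depend on time. For bounded smooth $b$, Frey et al.~\cite{frl} expressed the intensity through the slope of the filter density at the barrier. Independence matters in these results: Krylov \cite{krylov} and Benjamini \& Shamov \cite{bs} showed that a constant correlation between the noises makes the conditional law of $\tau$ singular.

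As \c{C}etin points out, it is not obvious how much information must be withheld before default becomes a surprise. We keep the noises independent and answer this in terms of $b$, which we allow to blow up at $0$. Such observations arise naturally: if $X$ is the excess of assets over debt, then leverage behaves like $1/X$. When the signal has finite energy, that is when $\int_0^1xb^2(x)\,dx<\infty$, an intensity is obtained by a routine change of measure. The difficulty lies beyond this range.

Section 2 contains the two main results. Theorem \ref{t:tri} requires only that $b$ be locally square integrable away from $0$ and that $Y$ be well defined. It shows that the nature of $\tau$ is decided by the growth of a single likelihood ratio $L_\eps$ as $\eps\downarrow0$. There is an intensity if and only if $L_\eps$ is bounded, and $\tau$ is predictable if and only if $\eps L_\eps$ is unbounded. In between, the compensator is continuous and singular. Theorem \ref{t:HS} makes the first condition explicit on a class that includes all $b$ of finite energy and all $b=O(1/x)$, with no assumption on sign or regularity. It shows in particular that finite energy is not necessary. In Section 3 we classify the observations $b(x)=cx^{-\alpha}$, including the critical one.

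Several ideas come from elsewhere. Conditioning on $\tau$ and reversing time is the device of \cite{bs}. Davis \& Monroe \cite{dm} and Yaskov \cite{yas} studied the detection of a deterministic square root signal started at a random time. The comparison of $L_\eps$ with $1/\eps$ is familiar from that problem, from Gaussian multiplicative chaos (see Shamov \cite{shamov}), and from the size-biasing method of Lyons et al.~\cite{lpp}. To leave no gap in this comparison we adapt the perturbation of the F\"ollmer drift due to Eldan \& Lee \cite{el} and Lehec \cite{lehec}. The condition in Theorem \ref{t:HS} has the form of Shepp's criterion \cite{shepp} for Gaussian processes, although our signal is not Gaussian. For general random shifts, a condition of this type is necessary after a change of measure \cite{shamov}, but not sufficient. Our counterexample uses the multilinear statistics of Giacomin et al.~\cite{glt} and Berger \& Lacoin \cite{bl} for pinning models.

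Two questions remain open. We have no closed form for $c_*$. Also, outside the class of Theorem \ref{t:HS} and the monotone case, our criterion for an intensity is in terms of $L_\eps$ and not an integral test on $b$.

\section{Existence of an absolutely continuous compensator}

Let $(W,B)$ be a standard two-dimensional Brownian motion on a space $(\Omega,\cF,(\mathcal H_t),\bP)$ satisfying the usual conditions, and let $X_0>0$ be $\mathcal H_0$-measurable. We consider
\begin{equation}\label{e:model}
\begin{split}
X_t&=X_0+W_t+\int_0^ta_s\,ds,\qquad \tau=\inf\{t>0:X_t=0\},\\
Y_t&=B_t+\int_0^{t\wedge\tau}b(X_s)\,ds+\int_0^th_s\,ds.
\end{split}
\end{equation}
The following assumptions hold throughout.

\begin{assumption}\label{a:ah}
The processes $a$ and $h$ are progressively measurable, $\int_0^t(a_s^2+h_s^2)\,ds<\infty$ a.s.\ for every $t$, and $\bP[\tau<\infty]>0$.
\end{assumption}

\begin{assumption}\label{a:b}
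The function $b:(0,\infty)\to\mathbb R$ is Borel, it is square integrable on compact subsets of $(0,\infty)$, and $\int_0^1x|b(x)|\,dx<\infty$.
\end{assumption}

\begin{remark}
The last condition makes the integral of $b(X)$ converge at $\tau$. The model of \cite{cetin} is the case $b=0$, with $a_t$ a regular function of $X_t$ and $h_t$ a regular function of $(t,X_t)$. No Markov property is required here.
\end{remark}

Put $D_t=\chf_{[\tau>t]}$. Let $\cF^Y$ and $\cG$ be the usual augmentations of the filtrations generated by $Y$ and by $(Y,D)$. Let $Z_t=\bP[\tau>t|\cF^Y_t]$ be the Az\'ema supermartingale. We write $C$ and $\Lambda$ for the predictable increasing processes, null at $0$, for which $Z+C$ is an $\cF^Y$-martingale and $D+\Lambda$ is a $\cG$-martingale. By the formula of Jeulin \& Yor \cite{jy},
\begin{equation}\label{e:JY}
\Lambda_t=\int_0^{t\wedge\tau}\frac{dC_s}{Z_{s-}}.
\end{equation}

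Seen backwards from $\tau$, the process $X$ looks like a three-dimensional Bessel process. So let $R$ be such a process started at $0$, and let $\beta$ be an independent Brownian motion. Recall that $\E\int_0^\infty g(R_s)\,ds=\int_0^\infty2xg(x)\,dx$ for $g\ge0$. On the space of continuous paths $y$ with $y_0=0$, let $\bW$ be the Wiener measure and set
\[
\nu_\delta=\mbox{law of }\Big(\beta_s+\int_0^{s\wedge\delta}b(R_u)\,du\Big)_{s\ge0},\qquad \nu=\nu_1.
\]
For $\eps\in(0,1]$ we have $\int_\eps^1b^2(R_u)\,du<\infty$ a.s. Hence $\nu\sim\bW$ on $\cA_\eps=\sigma(y_v-y_u:\eps\le u\le v)$, with density
\begin{equation}\label{e:L}
L_\eps(y)=\E\exp\Big(\int_\eps^1b(R_u)\,dy_u-\frac12\int_\eps^1b^2(R_u)\,du\Big),
\end{equation}
the expectation being over $R$. As $\eps$ decreases, $L$ is a $\bW$-martingale in a Brownian filtration, and we take its continuous version. The $\cA_\eps$ increase to the Borel $\sigma$-algebra, so $L_0=\lim L_\eps\in[0,\infty]$ exists $\nu$-a.s. Moreover, $\nu\ll\bW$ if and only if $L_0<\infty$ $\nu$-a.s., and $\nu\perp\bW$ if and only if $L_0=\infty$ $\nu$-a.s.

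\begin{lemma}\label{l:eq}
\begin{enumerate}
\item Let $\nu'\sim\nu$ have density $L'_\eps$ with respect to $\bW$ on $\cA_\eps$. Then $L'_\eps/L_\eps$ converges $\nu$-a.s.\ to a limit in $(0,\infty)$ as $\eps\downarrow0$ along any fixed countable set.
\item $\nu_\delta\sim\nu$ for all $\delta>0$. The equivalence class of $\nu$ is unchanged if $b$ is replaced by a function $b'$ satisfying Assumption \ref{a:b} and $\int_0^1x(b-b')^2\,dx<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio is the martingale $d\nu'/d\nu|_{\cA_\eps}$, which gives Part 1. In Part 2 the drift changes by an a.s.\ square integrable function, so the Cameron--Martin theorem applies conditionally on $R$.
\end{proof}

The next lemma shows that $L_\eps$ cannot stay just below $1/\eps$. Let
\[
\phi(\eps)=\eps^{-1}\exp(-|\log\eps|^{1/4}),\qquad\mbox{so that}\quad\int_0^1\phi(\eps)\,d\eps<\infty.
\]

\begin{lemma}\label{l:gap}
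If $\sup_\eps\eps L_\eps<\infty$ $\nu$-a.s., then $\sup_\eps L_\eps/\phi(\eps)<\infty$ $\nu$-a.s.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{t:tri}
Exactly one of the following three cases occurs.
\begin{enumerate}
\item $\sup_\eps L_\eps<\infty$, $\nu$-a.s. Then $C$ and $\Lambda$ are absolutely continuous.
\item $L_\eps\to\infty$ and $\eps L_\eps\to0$, $\nu$-a.s. Then $\tau$ is totally inaccessible in $\cG$, and $C$ and $\Lambda$ are continuous and singular with respect to Lebesgue measure.
\item $\limsup_{\eps\downarrow0}\eps L_\eps=\infty$, $\nu$-a.s. Then $\tau$ is a predictable $\cF^Y$-stopping time, and $C=\Lambda=1-D$.
\end{enumerate}
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

Since $\E C_\infty=\bP[\tau<\infty]>0$, the conclusions exclude one another. Each condition is therefore necessary as well as sufficient. Which case occurs does not depend on $a$, $h$ or $X_0$, and by Lemma \ref{l:eq} it depends on $b$ only near $0$. The same lemma shows that $\int_0^1xb^2\,dx<\infty$ implies Case 1. In particular, the absolute continuity proved in \cite{cetin} needs no regularity of the coefficients. The density can be identified as follows.

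\begin{corollary}
In Case 1, $\bP[\tau\in\cdot\,|\cF^Y_r]$ has a density $q_r$ on $(r,\infty)$. For a.e.\ $t$, with $r$ rational,
\[
\frac{dC_t}{dt}=\lim_{r\uparrow t}q_r(t)\quad\mbox{a.s.},\qquad\mbox{and}\qquad\lambda_t=\frac1{Z_{t-}}\frac{dC_t}{dt}.
\]
\end{corollary}

\begin{proof}
For Borel $A\subset(r,\infty)$ we have $\bP[\tau\in A|\cF^Y_r]=\E[\int_AdC|\cF^Y_r]$. Thus $q_r(t)=\E[dC_t/dt\,|\cF^Y_r]$. The predictable density $dC_t/dt$ is $\cF^Y_{t-}$-measurable, and integrable for a.e.\ $t$. Now use martingale convergence and (\ref{e:JY}).
\end{proof}

In the setting of \cite{cetin}, the formula given there for $dC/dt$ is the filtering equation for the martingale $r\mapsto q_r(t)$.

We turn to explicit conditions. In the rest of this section we take $b=0$ on $[1,\infty)$, which is no loss of generality. Let
\[
m(s)=\E\,b(R_s),\qquad \Gamma(s,t)=\E[b(R_s)b(R_t)].
\]
With $\varphi_u$ the centred normal density of variance $u$, we have for $s<t$
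\[
\Gamma(s,t)=\frac2s\int_0^1\!\!\int_0^1b(x)b(y)\,xy\,\varphi_s(x)\big(\varphi_{t-s}(y-x)-\varphi_{t-s}(y+x)\big)\,dx\,dy.
\]
We shall impose the condition
\begin{equation}\label{e:H}
H:=\sup_{r>0}\,r\int_r^\infty b^2(x)\,dx<\infty.
\end{equation}
It says that the energy on each dyadic scale is bounded. It holds if $b$ has finite energy or if $|b(x)|\le K/x$.

\begin{theorem}\label{t:HS}
Suppose that (\ref{e:H}) holds. Then $C$ is absolutely continuous if and only if
\begin{equation}\label{e:HS}
\int_0^1\!\!\int_0^1\Gamma^2(s,t)\,ds\,dt<\infty.
\end{equation}
Otherwise $C$ is purely singular.
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

Finite energy means that $\Gamma$ is a trace class operator on $L^2(0,1)$. An intensity exists precisely when $\Gamma$ is Hilbert--Schmidt. For $b$ of one sign the test simplifies.

\begin{corollary}\label{c:pos}
Let $b\ge0$.
\begin{enumerate}
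\item Under (\ref{e:H}), $C$ is absolutely continuous if and only if
\begin{equation}\label{e:sum}
\sum_{j\ge0}\Big(\int_{2^{-j-1}}^{2^{-j}}b(x)\,dx\Big)^2<\infty.
\end{equation}
\item If $b$ is nonincreasing near $0$, then $C$ is absolutely continuous if and only if $\int_0^1xb^2(x)\,dx<\infty$. Here (\ref{e:H}) is not assumed.
\end{enumerate}
\end{corollary}

\begin{proof}
See the Appendix.
\end{proof}

\begin{example}
If $b(x)=x^{-1}|\log x|^{-p}$ near $0$, there is an intensity if and only if $p>1/2$. For $0<p\le1/2$ we are in Case 2, by Proposition \ref{p:bounds} below.
\end{example}

\begin{example}
Let $b(x)=x^{-1}\chf_A(x)$, where $A$ fills a fraction $1/j$ of $[2^{-j-1},2^{-j}]$ for each $j\ge1$. The energy is infinite, but (\ref{e:sum}) holds and there is an intensity.
\end{example}

One might hope that (\ref{e:HS}) is the right test for every $b$. It is not.

\begin{proposition}\label{p:cex}
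There is a function $b\ge0$ satisfying Assumption \ref{a:b}, (\ref{e:HS}) and (\ref{e:sum}) for which $C$ is purely singular.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

\section{Predictability and the critical observation}\label{s:crit}

The Bessel process is stationary in logarithmic time. Put
\[
\eta_t=\int_{e^{-t}}^1u^{-1/2}\,dy_u,\qquad V_t=e^{t/2}R_{e^{-t}},\qquad f_t(x)=e^{-t/2}b(e^{-t/2}x).
\]
Under $\bW$, $\eta$ is a Brownian motion. Under $\nu$ it can be written as
\begin{equation}\label{e:eta}
d\eta_t=f_t(V_t)\,dt+d\tilde\beta_t,\qquad t\ge0,
\end{equation}
with $\tilde\beta$ a Brownian motion independent of $V$. The density of the law of $\eta|_{[0,t]}$ is $L_{e^{-t}}$. The process $(V_t)_{t\in\mathbb R}$ is the modulus of a stationary Ornstein--Uhlenbeck process in $\mathbb R^3$ with correlation $e^{-|t-s|/2}$. It is mixing, and reversible with respect to
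\[
\gamma(dx)=\sqrt{2/\pi}\,x^2e^{-x^2/2}\,dx.
\]
In particular $\E V_0^{-1}=\sqrt{2/\pi}$ and $\E V_0^{-2}=1$.

\begin{proposition}\label{p:bounds}
If $\limsup_{x\downarrow0}x|b(x)|<\sqrt2$, then $\tau$ is totally inaccessible in $\cG$. If $\liminf_{x\downarrow0}xb(x)>\sqrt\pi$, then $\tau$ is predictable.
\end{proposition}

\begin{proof}
For the first claim we may assume that $|b(x)|\le c/x$ everywhere, with $c<\sqrt2$. The density of $\eta|_{[0,t]}$ given $V$ is
\[
M_t=\exp\Big(\int_0^tf_s(V_s)\,d\tilde\beta_s+\frac12\int_0^tf_s^2(V_s)\,ds\Big).
\]
The ratio $L_{e^{-t}}/M_t$ is a positive martingale in the filtration $\sigma(V)\vee\sigma(\eta|_{[0,t]})$, so it is a.s.\ bounded. By the ergodic theorem, $\limsup t^{-1}\log M_t\le c^2/2<1$. This excludes Case 3.

For the second claim we may assume that $b(x)\ge c/x$ everywhere, with $c>\sqrt\pi$. Choose $v\in(\sqrt2,c\sqrt{2/\pi})$. The ergodic theorem gives $\nu[\eta_t>vt]\to1$, whereas
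\[
\nu[\eta_t>vt,\ L_{e^{-t}}\le te^t]\le te^t\,\bW[\eta_t>vt]\le te^{t-v^2t/2}\to0.
\]
So $\eps L_\eps\to\infty$ in $\nu$-probability, and we are in Case 3.
\end{proof}

For $b(x)=c/x$ we have $f_t(x)=c/x$. We then let (\ref{e:eta}) run over all $t\in\mathbb R$ and define
\[
\mathcal Y_t=\sigma(\eta_v-\eta_u:u\le v\le t),\qquad g_t=\E[V_t^{-1}|\mathcal Y_t],\qquad\kappa(c)=\frac{c^2}2\,\E g_0^2.
\]

\begin{theorem}\label{t:power}
The equation $\kappa(c)=1$ has a unique positive root $c_*$, and $\sqrt2\le c_*\le\sqrt\pi$. Let $b(x)=cx^{-\alpha}$ near $0$, with $c\ne0$ and $\alpha<2$.
\begin{enumerate}
\item If $\alpha<1$, then $\tau$ has an intensity.
\item If $\alpha=1$ and $|c|<c_*$, then $\tau$ is totally inaccessible and its compensator is singular.
\item If $\alpha=1$ and $|c|\ge c_*$, or if $\alpha>1$, then $\tau$ is predictable.
\end{enumerate}
\end{theorem}

\begin{proof}
By symmetry we take $c>0$. For $\alpha<1$ the energy is finite, and for $\alpha>1$ Proposition \ref{p:bounds} applies. So let $b(x)=c/x$.

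We use the following standard facts \cite[Chap.~7]{ls}, also conditionally on information independent of the noise. Suppose that a drift $F$ with $\E\int_0^tF^2<\infty$ is observed in independent white noise, and let $\hat F$ be its filter. Then the observation $\eta$ has density $\exp(\int_0^t\hat F\,d\eta-\frac12\int_0^t\hat F^2)$ and relative entropy $\frac12\E\int_0^t\hat F^2$ with respect to Wiener measure.

\step1 Let $J_t(c)$ be the relative entropy of $\eta|_{[0,t]}$. By stationarity and martingale convergence, $J_t(c)/t\to\kappa(c)$. Let $0\le c'<c$ and $d=(c^2-c'^2)^{1/2}$. Let $\eta'$ and $\eta''$ be observations of $c'/V$ and $d/V$ in independent noises. A rotation turns $(\eta',\eta'')$ into an observation of $c/V$ and an independent Brownian motion. The chain rule for relative entropy therefore gives
\[
J_t(c)=J_t(c')+\frac{d^2}2\int_0^t\E\Big[\E\big[V_s^{-1}\,\big|\,\eta'|_{[0,t]},\eta''|_{[0,s]}\big]^2\Big]ds.
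\]
The integrand lies in $[2/\pi,1]$ by Jensen's inequality. Hence
\[
\frac{c^2-c'^2}\pi\le\kappa(c)-\kappa(c')\le\frac{c^2-c'^2}2,
\]
which proves the statements about $c_*$.

\step2 The conditional density of $\eta|_{[0,t]}$ given $\mathcal Y_0$ is $e^{S_t}$, where
\[
S_t=c\int_0^tg_s\,d\eta_s-\frac{c^2}2\int_0^tg_s^2\,ds.
\]
The process $S$ has stationary ergodic increments, $\E S_1=\kappa(c)$, and $\sup_{t\le1}|S_t|$ is integrable. Thus $S_t/t\to\kappa(c)$ a.s.

The law of $(\eta_t)_{t\ge0}$ given $\mathcal Y_0$ and $V_0$ is equivalent to its unconditional law. Indeed, the drift on $[0,1]$ has finite energy and can be removed, and the law of $(V_t)_{t\ge1}$ given $V_0$ is equivalent to the stationary one. So the joint law of the past and the future of $\eta$ is equivalent to the product of its marginals. The corresponding density process is $e^{S_t}/L_{e^{-t}}$. It follows that $S_t-\log L_{e^{-t}}$ has a finite limit a.s.

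\step3 If $0<c<c_*$, then $t^{-1}\log L_{e^{-t}}\to\kappa(c)\in(0,1)$, which is Case 2. Conversely, suppose that Case 3 fails. Then $\eps L_\eps\to0$ by Theorem \ref{t:tri}, so $n-S_n\to\infty$ a.s. Kesten \cite{kesten} proved that the partial sums $\Sigma_n$ of a stationary sequence satisfy $\liminf\Sigma_n/n>0$ a.s.\ on $[\Sigma_n\to\infty]$. Hence $\kappa(c)<1$, that is, $c<c_*$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proofs of Lemma \ref{l:gap} and Theorem \ref{t:tri}}

\begin{proof}[Proof of Lemma \ref{l:gap}]
Let time run from $1$ down to $0$. For $r\in[0,1]$ put
\[
F_r=b(R_{1-r}),\qquad\hat\beta_r=\beta_1-\beta_{1-r},\qquad\zeta_r=\hat\beta_r+\int_0^rF_u\,du.
\]
Let $(\mathcal Z_r)$ be the filtration of $\zeta$. For $r<1$ write $M_r(\zeta)$ for $L_{1-r}$, the density of the law of $\zeta|_{[0,r]}$. Below, $r$ is rational, and $O(1)$ denotes a quantity bounded, uniformly in $r<1$, by an a.s.\ finite random variable.

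By martingale representation and Girsanov's theorem, there are a $\mathcal Z$-predictable process $g$ and a $\mathcal Z$-Brownian motion $I$ such that $d\zeta=g\,dr+dI$ and
\[
\log M_r(\zeta)=\int_0^rg\,dI+\frac12Q_r,\qquad Q_r=\int_0^rg_u^2\,du.
\]
The positive supermartingale $\exp(\int g\,dI-\frac12Q)$ is a.s.\ bounded, so
\begin{equation}\label{e:Q}
\log M_r(\zeta)\le Q_r+O(1).
\end{equation}

Set $k=(1+Q)^{-3/4}g$ and $\zeta'=\zeta+\int_0^\cdot k\,du$. Then $\int_0^1k^2\le2$, and $k$ is adapted to the filtration $\sigma(R)\vee\sigma(\hat\beta_u:u\le r)$. By Girsanov's theorem there is an equivalent measure under which $\hat\beta+\int k$ is a Brownian motion independent of $R$, and the law of $R$ is unchanged. So the laws of $\zeta'$ and $\zeta$ are equivalent. The hypothesis then gives
\begin{equation}\label{e:pert}
\log M_r(\zeta')\le|\log(1-r)|+O(1).
\end{equation}

To compare $M_r(\zeta')$ with $M_r(\zeta)$, we fix a version of the Wiener integral in (\ref{e:L}). For $\psi\in L^2(0,r)$ let $\int_0^r\psi\,dy=\liminf_n\int_0^r\psi_n\,dy$, where $\psi_n$ is the average of $\psi$ over the $n$th dyadic partition of $[0,r]$. Adding $\int k$ to the path $y$ adds $\int_0^r\psi k$ to this integral, for every $y$ and every $k\in L^2$. Bayes' formula thus yields
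\[
\frac{M_r(\zeta')}{M_r(\zeta)}=\E\Big[\exp\int_0^rF_uk_u\,du\,\Big|\,\mathcal Z_r\Big].
\]
Now $F\,du=g\,du+dI-d\hat\beta$. By Jensen's inequality,
\[
\log\frac{M_r(\zeta')}{M_r(\zeta)}\ge\int_0^rkg\,du+\int_0^rk\,dI-\E\Big[\int_0^1k\,d\hat\beta\,\Big|\,\mathcal Z_r\Big].
\]
The last two terms are $L^2$-bounded martingales, hence $O(1)$. The first equals $4(1+Q_r)^{1/4}-4$. Together with (\ref{e:Q}), (\ref{e:pert}) and the continuity of $L$, this gives
\[
\log L_\eps+4(\log^+L_\eps)^{1/4}\le|\log\eps|+O(1).
\]
If $L_\eps\ge\eps^{-1/2}$, the second term on the left is at least $|\log\eps|^{1/4}$, so $L_\eps/\phi(\eps)=O(1)$. If $L_\eps<\eps^{-1/2}$, the same bound is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tri}]
\step1 {\em The cases are exhaustive.} By Lemma \ref{l:eq}, the events $[L_0<\infty]$ and $[\sup_\eps\eps L_\eps<\infty]$ change only by null sets if $L$ is replaced by the density process of $\nu_\delta$. That process depends only on $y|_{[0,\delta]}$, and $\delta$ is arbitrary. Blumenthal's law for $(R,\beta)$ shows that both events are $\nu$-trivial. The trichotomy for $L$ now follows from Lemma \ref{l:gap}.

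\step2 {\em Reductions.} Let $C'$ be the absolutely continuous, the singular continuous or the jump part of $C$. It is predictable, and $dC$ does not charge $[Z_-=0]$. Hence $\E\int_0^\tau dC'/Z_-=\E C'_\infty$. By (\ref{e:JY}), $C'$ vanishes if and only if the corresponding part of $\Lambda$ does. So it suffices to study $\Lambda$.

On each $[0,T]$, the law of $(X_0,W+\int a,B+\int h)$ is absolutely continuous with respect to that of $(X_0,W,B)$. To see this, switch off $a$ and $h$ when their energy reaches $n$, apply Girsanov's theorem, and let $n\to\infty$. Thus the law of $(Y,D)$ is locally absolutely continuous with respect to its law when $a=h=0$. Under such a change of measure, $d\Lambda$ is multiplied by a nonnegative predictable process \cite[Theorem III.3.17]{js}. This preserves absolute continuity, continuity and singularity. The announcing sequence in Step 4 is a functional of $Y$ and carries over too.

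We may therefore assume that $a=h=0$. Then $\tau<\infty$ a.s., and $\tau$ has the positive density $\bar\ell(s)=\E\,\ell(s,X_0)$, where
\[
\ell(s,x)=\frac x{\sqrt{2\pi s^3}}\,e^{-x^2/2s}.
\]

\step3 {\em The conditional density of $\tau$.} In the rest of this proof $t$ is rational. On $[\tau>t]$ we have $\int_0^tb^2(X_u)\,du<\infty$. Hence $\bP[Y|_{[0,t]}\in\cdot\,,\tau>t]$ has a positive density $U_t$ with respect to $\bW$. The process $U$ is a $\bW$-supermartingale. Also, $D_t/U_t(Y)$ is a positive martingale for the filtration generated by $(Y,D)$, since $\E[\chf_A(Y)D_t/U_t]=\bW[A]$ for $A\in\sigma(y|_{[0,t]})$. Consequently, a.s.,
\begin{equation}\label{e:U}
\inf_{t<\tau}U_t>0,\qquad\sup_{t\le r}U_t<\infty\ \mbox{ for every }r<\tau.
\end{equation}

Let $\pi_t$ be the conditional law of $X_t$ given $Y|_{[0,t]}$ and $\tau>t$. By the Markov property, the corresponding conditional density of $\tau$ is
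\[
p_t(s)=\int\ell(s-t,x)\,\pi_t(dx),\qquad s>t.
\]
Put $u_t(s)=U_tp_t(s)$. Since $r\ell(r,x)\le1$ for all $r$ and $x$,
\begin{equation}\label{e:uU}
(s-t)\,u_t(s)\le U_t.
\end{equation}

Let $\nu^s$ be the law, given $\tau=s$, of $(Y_s-Y_{s-r})_{r\le s}$ continued after $s$ by an independent Brownian motion. Let $L^s_\eps$ be its density on $\cA_\eps$. Disintegrating the law of $(\tau,Y|_{[0,t]})$ in both orders gives, for a.e.\ $s$,
\[
u_t(s)=\bar\ell(s)\,L^s_{s-t},\qquad t<s,
\]
where $L^s$ is evaluated at the reversed path.

Given $X_0=x$ and $\tau=s$, the process $(X_{s-r})_{r\le s}$ is a three-dimensional Bessel bridge from $0$ to $x$, by Williams' time reversal \cite[Chaps.~VII and XI]{ry}. On $[0,s/2]$ its law is equivalent to that of $R$. On $[s/2,s]$ the drift $b(X_{s-r})$ has finite energy. Therefore $\nu^s\sim\nu_{s/2}\sim\nu$. By Lemma \ref{l:eq},
\begin{equation}\label{e:key}
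u_t(\tau)/L_{\tau-t}\ \mbox{ converges a.s.\ to a limit in $(0,\infty)$ as }t\uparrow\tau.
\end{equation}
Here $L$ is evaluated at the reversed path, so it has all its $\nu$-almost sure properties.

\step4 {\em Case 3.} By (\ref{e:uU}), (\ref{e:key}) and the continuity of $L$, we have $\limsup_{t\uparrow\tau}U_t=\infty$ a.s. In view of (\ref{e:U}), the $\cF^Y$-stopping times $n\wedge\inf\{t:U_t>n\}$ are strictly less than $\tau$ and increase to $\tau$. So $\tau$ is predictable, $Z=D$, and $C=\Lambda=1-D$.

\step5 {\em In Cases 1 and 2, $\tau$ is totally inaccessible.} By Lemma \ref{l:gap}, (\ref{e:U}) and (\ref{e:key}), the events
\[
\Omega_k=\big[\,p_t(\tau)\le k\phi(\tau-t)\mbox{ whenever }0<\tau-t<1/k\,\big]
\]
increase to an event of probability one. Let $S$ be a $\cG$-stopping time, put $S_j=2^{-j}(\lfloor2^jS\rfloor+1)$, and let $\eps\le1/k$. On $[\tau>t]$, the event $[S_j=t]$ is determined by $Y|_{[0,t]}$. Conditioning on this path and summing over $t$ gives
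\[
\bP[S_j<\tau<S_j+\eps,\ \Omega_k]\le k\int_0^\eps\phi(r)\,dr.
\]
By Fatou's lemma the same bound holds with $S$ in place of $S_j$. Applying it to a sequence that announces a predictable time $T$, we get $\bP[\tau=T,\Omega_k]\le k\int_0^\eps\phi$. Let $\eps\downarrow0$ and then $k\to\infty$. This shows that $\bP[\tau=T]=0$. Thus $\tau$ is totally inaccessible and $\Lambda$ is continuous.

\step6 {\em Absolute continuity and singularity.} Define the predictable functionals
\[
u(s)=\liminf_{t\uparrow s}u_t(s),\qquad U(s)=\liminf_{t\uparrow s}U_t.
\]
Since $\bP[\tau=s]=0$, $U(s)$ is the density of $\bP[Y|_{[0,s]}\in\cdot\,,\tau>s]$.

In Case 1, $\nu^s\ll\bW$. So for a.e.\ $s$, $u(s)$ is the density of $\bar\ell(s)\bP[Y|_{[0,s]}\in\cdot\,|\tau=s]$. For every predictable functional $\Phi\ge0$,
\[
\E\,\Phi_\tau(Y)=\int_0^\infty\!\!\int\Phi_s\,u(s)\,d\bW\,ds=\E\int_0^\tau\Phi_s(Y)\frac{u(s)}{U(s)}\,ds.
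\]
On $[0,\tau]$, every $\cG$-predictable process agrees with such a functional of $Y$. Hence $\tau$ has the intensity $u/U$.

In Case 2, let $A$ be the predictable set $\{(s,y):u(s)=\infty\}$. By (\ref{e:key}), $(\tau,Y)\in A$ a.s., so $d\Lambda$ is carried by $\{s\le\tau:(s,Y)\in A\}$. On the other hand, Fatou's lemma gives $\int u(s)\,d\bW\le\bar\ell(s)$ for a.e.\ $s$. Therefore
\[
\E\int_0^\tau\chf_A(s,Y)\,ds=\int_0^\infty\!\!\int\chf_A(s,\cdot)\,U(s)\,d\bW\,ds=0,
\]
and $\Lambda$ is singular.
\end{proof}

\subsection{Proofs of Theorem \ref{t:HS}, Corollary \ref{c:pos} and Proposition \ref{p:cex}}

The letter $K$ denotes a positive finite constant that may change from line to line. For kernels, $\|\cdot\|$ is the Hilbert--Schmidt norm. We shall use that this norm is monotone on positive operators.

\begin{proof}[Proof of Theorem \ref{t:HS}]
By Theorem \ref{t:tri}, it suffices to show that (\ref{e:HS}) is equivalent to $\nu\ll\bW$. We may assume that $H>0$. We work in the logarithmic time of Section \ref{s:crit} and put
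\[
\tilde m_t=\E f_t(V_t),\qquad\tilde\Gamma(s,t)=\E[f_s(V_s)f_t(V_t)].
\]
The change of time is an isometry of $L^2(0,1)$ onto $L^2(0,\infty)$, so (\ref{e:HS}) reads $\|\tilde\Gamma\|<\infty$. Since $\tilde m\otimes\tilde m\le\tilde\Gamma$ as operators, on every interval we have
\begin{equation}\label{e:mG}
\int\tilde m_t^2\,dt\le\|\tilde\Gamma\|.
\end{equation}

\step1 {\em Preliminary estimates.} Write $\cE(v)=\frac12\int|\nabla v|^2$ for the Dirichlet form of $V$, or of a pair of independent copies of $V$, the integral being with respect to the stationary law. The Gaussian Poincar\'e inequality gives $\Var v\le2\cE(v)$. Hence the semigroup contracts centred functions in $L^2$ by the factor $e^{-t/2}$. It follows that, for square integrable functions $\xi_n$ of $V|_{[n,n+1]}$,
\begin{equation}\label{e:mix}
\Var\sum\xi_n\le K\sum\Var\xi_n.
\end{equation}

Each $f_t$ satisfies (\ref{e:H}) with the same $H$. The weighted Hardy inequality \cite{muck} states that
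\begin{equation}\label{e:hardy}
\int_0^\infty f_t^2w^2\,dx\le4H\int_0^\infty(w')^2\,dx,\qquad w\in H^1_0(0,\infty).
\end{equation}
Let $\rho=(d\gamma/dx)^{1/2}$. Integration by parts shows that
\begin{equation}\label{e:ground}
\int_0^\infty((\rho v)')^2\,dx=\int\Big((v')^2+\Big(\frac32-\frac{x^2}4\Big)v^2\Big)d\gamma.
\end{equation}
Therefore $\int f_t^2v^2\,d\gamma\le8H\big(\cE(v)+\frac34\int v^2\,d\gamma\big)$.

Let $F_n=(f_t(V_t))_{t\in[n,n+1]}$, a random element of $L^2(n,n+1)$. For bounded $q$ with $0\le q_t\le f_t^2/(8H)$, the function $u_t(x)=\E[\exp\int_t^{n+1}q_s(V_s)\,ds\,|V_t=x]$ satisfies
\[
-\frac12\frac d{dt}\int u_t^2\,d\gamma=\int q_tu_t^2\,d\gamma-\cE(u_t)\le\frac34\int u_t^2\,d\gamma.
\]
Gronwall's lemma and monotone convergence give $\E\exp(\|F_n\|^2/(8H))\le e^{3/4}$. In particular,
\begin{equation}\label{e:four}
\sup_n\E\|F_n\|^4<\infty.
\end{equation}

\step2 {\em Necessity.} Let $m_n=\E F_n$ and $\Gamma_n=\E[F_n\otimes F_n]$. Applying (\ref{e:mix}) to linear functionals of the $F_n$ gives $\tilde\Gamma\le\tilde m\otimes\tilde m+K\bigoplus_n\Gamma_n$ on every bounded interval. So if $\|\tilde\Gamma\|=\infty$, then $\sum\|m_n\|^2=\infty$ or $\sum\|\Gamma_n\|^2=\infty$.

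Let $I_1$ and $I_2$ denote single and double Wiener integrals. In the first case put $T_n=I_1(m_n)(\eta)$ and $d_n=\|m_n\|^2$. In the second put $T_n=I_2(\Gamma_n)(\eta)$ and $d_n=\|\Gamma_n\|^2$. Under $\bW$, the $T_n$ are independent and centred, with variance at most $2d_n$. Under $\nu$ we have, respectively,
\begin{align*}
T_n&=I_1(m_n)(\tilde\beta)+\langle m_n,F_n\rangle,\\
T_n&=I_2(\Gamma_n)(\tilde\beta)+2I_1(\Gamma_nF_n)(\tilde\beta)+\langle\Gamma_nF_n,F_n\rangle.
\end{align*}
In both cases $T_n$ has mean $d_n$ and, by (\ref{e:four}), second moment at most $Kd_n$. The $T_n$ are conditionally independent given $V$, and $\E[T_n|V]$ is a function of $V|_{[n,n+1]}$. By (\ref{e:mix}), $\sum_{n\le N}T_n$ has variance at most $K\Delta_N$, where $\Delta_N=\sum_{n\le N}d_n\to\infty$. Chebyshev's inequality shows that the probability of $[\sum_{n\le N}T_n>\Delta_N/2]$ tends to $0$ under $\bW$ and to $1$ under $\nu$. Thus $\nu\perp\bW$.

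\step3 {\em Smallness near $0$.} From now on assume (\ref{e:HS}). Let
\[
\theta(x)=\frac1x\int_0^xyb(y)\,dy,\qquad\mbox{so that}\quad b=\theta'+\theta/x.
\]
We claim that $\theta(x)\to0$ as $x\downarrow0$. Let $r_n\downarrow0$ and $b_n(x)=r_nb(r_nx)$. These functions satisfy (\ref{e:H}), so $\int_r^{2r}|b_n|\le\sqrt H$ for all $r$. A subsequence converges weakly in $L^2_{loc}(0,\infty)$ to some $b_\infty$ with the same bound. Along it, $\E\,b_n(R_s)\to\E\,b_\infty(R_s)$ for each $s>0$. By (\ref{e:mG}),
\[
\int_0^1\big(\E\,b_n(R_s)\big)^2ds=\int_0^{r_n^2}m^2(s)\,ds\to0.
\]
Hence $\int x^2b_\infty(x)e^{-x^2/2s}\,dx=0$ for a.e.\ $s<1$. Uniqueness for Laplace transforms gives $b_\infty=0$. So $\theta(r_n)=\int_0^1yb_n(y)\,dy\to0$ along the subsequence, which proves the claim.

Now replace $b$ by $b\chf_{(0,r_0)}$ with $r_0$ small. This preserves (\ref{e:H}) and the class of $\nu$. It also preserves (\ref{e:HS}), because the new kernel is dominated, as an operator, by $2\Gamma$ plus a trace class operator. We may thus assume that
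\[
\|\theta\|_\infty\le\theta_0:=(384\sqrt H)^{-1}.
\]

Put $b^{(n)}=b\chf_{[x>1/n,\,|b|\le M_n]}$. Cutting $b$ off below $1/n$ at most doubles $\|\theta\|_\infty$. So if $M_n\uparrow\infty$ fast enough, the function $\theta$ associated with $b^{(n)}$ is bounded by $3\theta_0$.

Let $\mathbf V=(V,V')$ be a pair of independent copies of $V$, with stationary law $\gamma_2=\gamma\otimes\gamma$. Let $q_t(x,y)=f_t(x)f_t(y)$. When $b$ is replaced by any $b^{(n)}$, we claim that
\begin{equation}\label{e:form}
\Big|\int q_tvw\,d\gamma_2\Big|\le\frac12\,\cE(v)^{1/2}\cE(w)^{1/2}
\end{equation}
for all centred $v,w$ in the domain of $\cE$. Indeed, put $\tilde v=\rho(x)\rho(y)v$ and $\tilde w=\rho(x)\rho(y)w$. These lie in $H^1_0((0,\infty)^2)$. By (\ref{e:ground}) and Poincar\'e's inequality, $\|\nabla\tilde v\|_2^2\le8\cE(v)$, and likewise for $\tilde w$. Integration by parts in $x$ gives
\[
\int q_tvw\,d\gamma_2=\iint f_t(y)\,\theta(e^{-t/2}x)\Big(\frac{\tilde v\tilde w}x-\tilde v_x\tilde w-\tilde v\tilde w_x\Big)dx\,dy.
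\]
Apply the Cauchy--Schwarz inequality, (\ref{e:hardy}) in the variable $y$, and $\|\tilde w/x\|_2\le2\|\tilde w_x\|_2$. This bounds the integral by $8\sqrt H\cdot3\theta_0\|\nabla\tilde v\|_2\|\nabla\tilde w\|_2$, and (\ref{e:form}) follows.

\step4 {\em Sufficiency.} Choose $T_0>0$ such that the norm of $\tilde\Gamma$ on $(T_0,\infty)^2$ is less than $1/4$. We shall prove that
\begin{equation}\label{e:L2}
\E\exp\int_{T_0}^Tq_t(\mathbf V_t)\,dt\le2\qquad\mbox{for all }T>T_0.
\end{equation}
The left side is the second moment, under $\bW$, of the density of $\nu_{e^{-T_0}}$ on $\cA_{e^{-T}}$. So (\ref{e:L2}) implies $\nu\sim\nu_{e^{-T_0}}\ll\bW$.

Fix $T$. By (\ref{e:four}), dominated convergence and Fatou's lemma, it suffices to prove (\ref{e:L2}) for $b^{(n)}$ with $n$ large. We may thus suppose that $q$ is bounded on $[T_0,T]$, that (\ref{e:form}) holds, and that the norm $\sigma$ of $\tilde\Gamma$ on $[T_0,T]^2$ is at most $1/4$.

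Let $(P_t)$ be the semigroup of $\mathbf V$, and let a bar denote the $\gamma_2$-mean. Put
\[
u_t(z)=\E\Big[\exp\int_t^Tq_s(\mathbf V_s)\,ds\,\Big|\,\mathbf V_t=z\Big],\qquad v_t=u_t-\bar u_t,\qquad A=\sup_{[T_0,T]}\bar u_t<\infty.
\]
Fix $t_0\in[T_0,T]$. For bounded functions on $[t_0,T]\times(0,\infty)^2$ define
\begin{gather*}
(g,w)=\int_{t_0}^T\!\!\int g_tw_t\,d\gamma_2\,dt,\qquad|w|_1^2=\int_{t_0}^T\cE(w_t)\,dt,\\
(Gg)_t=\int_t^TP_{s-t}(g_s-\bar g_s)\,ds,\qquad(G^*g)_t=\int_{t_0}^tP_{t-s}(g_s-\bar g_s)\,ds.
\end{gather*}
The operators $G$ and $G^*$ are adjoint, and their values are centred. The energy identity for the backward and forward equations gives
\begin{equation}\label{e:energy}
|Gg|_1^2\le(g,Gg),\qquad|G^*g|_1^2\le(g,Gg).
\end{equation}
Moreover, $\operatorname{Cov}(q_t(\mathbf V_t),q_s(\mathbf V_s))=\tilde\Gamma^2(t,s)-\tilde m_t^2\tilde m_s^2\le\tilde\Gamma^2(t,s)$. Hence, for bounded nonnegative functions $\chi,\chi'$ of time only,
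\begin{equation}\label{e:cov}
(\chi q,G(\chi'q))\le\sigma^2\sup\chi\,\sup\chi'.
\end{equation}

Duhamel's formula $u_t=1+\int_t^TP_{s-t}(q_su_s)\,ds$ splits into
\[
v=G(\bar uq)+G(qv),\qquad\bar u_{t_0}=1+\int_{t_0}^T\tilde m_t^2\bar u_t\,dt+(q,v).
\]
By (\ref{e:energy}) and (\ref{e:cov}), $|G(\bar uq)|_1\le A\sigma$ and $|G^*q|_1\le\sigma$. By (\ref{e:energy}) and (\ref{e:form}), $|G(qv)|_1\le\frac12|v|_1$. Since $|v|_1$ is finite, it follows that $|v|_1\le2A\sigma$. Consequently
\[
(q,v)=(q,G(\bar uq))+(G^*q,qv)\le A\sigma^2+\tfrac12\,\sigma\cdot2A\sigma=2A\sigma^2.
\]
With (\ref{e:mG}), this yields $\bar u_{t_0}\le1+A(\sigma+2\sigma^2)\le1+\frac38A$. As $t_0$ was arbitrary, $A\le8/5$, and (\ref{e:L2}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pos}]
1. Let $e_j=\int_{2^{-j-1}}^{2^{-j}}b$. We have
\[
\tilde m_t=\sqrt{2/\pi}\int e^tx^2\exp(-e^tx^2/2)\,b(x)\,dx.
\]
For $e^{-t/2}\in[2^{-j-1},2^{-j}]$ this gives $e_j/K\le\tilde m_t\le K\sum_i2^{-|i-j|}e_i$. By Young's inequality, (\ref{e:sum}) is equivalent to $\int_0^1m^2<\infty$. Its necessity now follows from (\ref{e:mG}).

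Conversely, assume (\ref{e:sum}). Since $m(s)\le Ks^{-3/2}$, we have $\int_0^\infty m^2<\infty$. Let $R'$ be an independent copy of $R$ and let $\xi=\int_0^\infty b(R_s)b(R'_s)\,ds$. Then $\E\xi=\int_0^\infty m^2$. Write $\E_x$ for expectation when $R_0=x$. The Markov property and the Cauchy--Schwarz inequality give
\[
\|\Gamma\|^2\le\E\xi^2\le2\,\E\xi\,\sup_{x>0}\int_0^\infty\big(\E_xb(R_s)\big)^2ds.
\]
For $s\ge x^2$, a comparison of Gaussian densities in $\mathbb R^3$ shows that $\E_xb(R_s)\le Km(2s)$. Up to time $x^2$, the expected occupation density of $R$ at $y$ under $\E_x$ is at most $K\min(y^2/x,x)$. By Jensen's inequality and (\ref{e:H}), the integral over $s\le x^2$ is therefore at most $K\int\min(y^2/x,x)b^2(y)\,dy\le KH$. So the supremum is finite and (\ref{e:HS}) holds.

2. Finite energy is sufficient by Lemma \ref{l:eq}. Suppose that the energy is infinite. We may assume that $b$ is nonincreasing on $(0,\infty)$. Then $b_1(x)=\min(b(x),1/x)$ is nonincreasing and satisfies (\ref{e:H}). It also has infinite energy. Indeed, either $b_1=b$ near $0$, or $b(r)>1/r$ for arbitrarily small $r$, and then $b_1\ge1/r$ on $(r/2,r)$.

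By monotonicity, $b_1$ violates (\ref{e:sum}). So for $b_1$ the linear statistics in Step 2 of the previous proof separate $\nu$ from $\bW$. Their kernels are nonnegative, so they can only increase when $b_1$ is replaced by $b$ in the drift. Hence $\nu\perp\bW$ for $b$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cex}]
\step1 {\em A single spike.} For $N\ge4$ let $w=e^{-N}$, $\alpha=N^{-3/10}$ and $g_N=\alpha w^{-1}\chf_{[1,1+w]}$. Constants below do not depend on $N$.

For $x,y\in[1,1+w]$, the transition density of $R$ over time $u$ is at most $K\min(u^{-1/2},u^{-3/2})$. It is at least $u^{-1/2}/K$ when $w^2\le u\le1$. The density of $R_s$ at $y$ is at most $K\min(1,s^{-3/2})$, and at least $1/K$ when $s\in[1,2]$. Thus the kernel $\Gamma_N$ associated with $g_N$ satisfies
\[
\Gamma_N(s,s+u)\le K\alpha^2\min(1,s^{-3/2})\min(w^{-1},u^{-1/2},u^{-3/2}).
\]
On $(0,\infty)^2$ it follows that
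\begin{equation}\label{e:small}
\|\Gamma_N\|\le K\alpha^2N^{1/2}=KN^{-1/10}.
\end{equation}

Nevertheless, a cubic statistic detects the spike. Let $k(u)=u^{-1/2}\chf_{[w^2,1]}(u)$ and
\[
T_N=\iiint_{1<s<t<u<2}k(t-s)k(u-t)\,dy_s\,dy_t\,dy_u.
\]
Under $\bW$ its second moment is at most $4N^2$. Now let $y=\beta+\int g_N(R)$, and define the measure $A(dt)=w^{-1}\chf_{[1,1+w]}(R_t)\,dt$ on $[1,2]$. Given $R$, $T_N$ is a Gaussian polynomial of degree at most $3$ with mean $\alpha^3\Xi$, where
\[
\Xi=\iiint k(t-s)k(u-t)\,A(ds)A(dt)A(du).
\]
The lower bounds on the densities give $\E\,\Xi\ge N^2/K$. The upper bounds give, for $n\le5$ and $t_1<\dots<t_n$,
\[
\E[A(dt_1)\cdots A(dt_n)]\le K\prod_{i<n}(t_{i+1}-t_i)^{-1/2}\,dt_1\cdots dt_n.
\]
Hence $\E A([1,2])^2\le K$ and $\E\int A([t-r,t+r])^4A(dt)\le Kr^2$.

Let $\psi(t)=\int k(|t-s|)A(ds)$. Then
\[
\psi(t)\le\sum_{0\le j\le KN}2^{(j+1)/2}A([t-2^{-j},t+2^{-j}]),
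\]
so Minkowski's inequality gives $\E\int\psi^4\,dA\le KN^4$. Also,
\[
\Xi\le\int\psi^2\,dA\le A([1,2])^{1/2}\Big(\int\psi^4\,dA\Big)^{1/2}.
\]
By H\"older's inequality, $\|\Xi\|_{4/3}\le KN^2$. The Paley--Zygmund inequality now gives $\bP[\Xi\ge N^2/K]\ge1/K$.

Given $R$, hypercontractivity bounds the $L^4$ norm of $T_N$ by $3^{3/2}$ times its $L^2$ norm, and the latter is at least $\alpha^3\Xi$. A second use of the Paley--Zygmund inequality shows that $|T_N|\ge\alpha^3N^2/K=N^{11/10}/K$ with probability at least $1/K$. Thus, for $E_N=[\,|T_N|\ge N^{21/20}]$ and $N$ large,
\begin{equation}\label{e:detect}
\bW[E_N]\le4N^{-1/10},\qquad\bP\Big[\beta+\int g_N(R)\in E_N\Big]\ge1/K.
\end{equation}

\step2 {\em Superposition.} Let $N_n=2^n$, $r_n=2^{-n^2}$ and
\[
b(x)=\sum_{n\ge2}r_n^{-1}g_{N_n}(x/r_n).
\]
This function is locally bounded on $(0,\infty)$. Its $n$th term has integral $N_n^{-3/10}$ and support in $[r_n,2r_n]$. So Assumption \ref{a:b} and (\ref{e:sum}) hold.

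By the Cauchy--Schwarz inequality, $\Gamma$ is dominated as an operator by $K\sum n^2\Gamma^{(n)}$, where $\Gamma^{(n)}$ is the kernel of the $n$th term. The Hilbert--Schmidt norm on $(0,\infty)^2$ is invariant under Brownian scaling. Hence (\ref{e:small}) gives $\|\Gamma\|\le K\sum n^22^{-n/10}<\infty$, which is (\ref{e:HS}).

With probability tending to $1$, $R$ stays in $(2r_{n+1},r_{n-1})$ during $[r_n^2,2r_n^2]$. On that event only the $n$th term contributes to the drift in this time interval. By scaling and (\ref{e:detect}), the events $[r_n^{-1}y(r_n^2\,\cdot)\in E_{N_n}]$ have $\bW$-probability tending to $0$, while their $\nu$-probability stays bounded away from $0$. So $\nu$ is not absolutely continuous with respect to $\bW$, and $C$ is singular by Theorem \ref{t:tri}.
\end{proof}

\end{document}
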